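# A Pfaffian formula for the Hochschild cohomology ring of a Landau–Ginzburg orbifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a finite group $G$ act on a smooth affine variety $Y$ in characteristic zero, and let $W$ be any invariant function. We determine the compactly supported Hochschild cohomology ring of the curved algebra $(\mathcal O(Y)\rtimes G,W)$ and its action on Borel–Moore Hochschild homology. To multiply classes from two twisted sectors, one restricts them to the common fixed locus, multiplies by the Pfaffian of an alternating form built from the Hessian of $W$, and applies a Gysin map. The group may be non-abelian, the action non-linear, and the critical locus non-isolated.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic zero. Let $Y=\operatorname{Spec}B$ be smooth of pure dimension $n$, let $G$ be a finite group acting on $Y$, and let $W\in B^G$.

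### Known results

Căldăraru and Tu [CT] proved that $HH_c^*(B,W)$ is the Jacobian ring when $W$ has isolated critical points, and that $HH^{BM}_*(B,W)$ is its canonical module. They also decomposed $HH_*^{BM}(B\rtimes G,W)$ into contributions from the fixed loci $Y^g$. They left the cohomology of orbifolds open.

The additive structure is now well understood, as is the comparison with equivariant matrix factorizations [Se, PP, PV, BFK, Sh]. For the product on twisted sectors, the best results I know are these.

* The case $W=0$ is due to Anno [An]; see also [SW].
* Shklyarov [Sh] computed the cup and cap products when $Y$ is affine space (or one of certain open subsets), $G$ is abelian and diagonal, and $W$ has isolated critical points. His structure constants $\sigma_{g,h}$ are coefficients of an expression in iterated difference derivatives. Lee [Le] recovered them from matrix factorizations.
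* For invertible polynomials with diagonal groups there are closed formulas [HLL], and the ring agrees with the orbifold Jacobian algebra of [BTW] by [BT].
* Basalaev and Ionov [BI] adapted Shklyarov's method to non-abelian groups and carried it out for Fermat polynomials.
* Hong, Jin and Lee [HJL] studied the non-isolated potential $xyz$ with abelian groups.

The introduction of [Sh] lists four outstanding problems: general affine varieties, non-abelian groups, a concise answer for non-isolated critical loci, and the geometric meaning of $\sigma_{g,h}$.

### What is new

Theorem A below solves all four. It gives a canonical, $G$-equivariant product formula, with exact signs, for **every** triple $(Y,W,G)$ as above. Theorem B deduces the cap product. For a linear action of any finite group and isolated critical points, the formula becomes
$$\sigma_{g,h}=(\text{explicit nonzero constant})\cdot(\text{Pfaffian})\cdot(\text{determinant}).$$
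This gives an exact criterion for $\sigma_{g,h}$ to vanish (Corollary C). We do not treat non-affine $Y$, for which see [CH].

The shape of the formula is that of the Fantechi–Göttsche product [FG]. The alternating form is the analogue, for a symmetric pairing, of the form of Wall and Meyer [Wa, Me]. The proof uses the familiar relation between Hessians and Clifford algebras (compare [Dy]), and an exponential comparison of bar and Koszul complexes like that of [Sh].

## 2. Statement of the results

The group acts on $Y$ on the right, and $(ga)(p)=a(pg)$ for $a\in B$. Accordingly, group elements act on tangent vectors on the right. Fixed loci are smooth, and we treat them component by component. We identify vector bundles with their modules of sections.

### 2.1. Cochains

Let $P$ be a $B$-bimodule on which the two actions of $W$ agree. Put $C_c(P)=\bigoplus_p\operatorname{Hom}_k(B^{\otimes p},P)$, with differential $d=\delta+s_W$, where
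$$(\delta\phi)(a_1,\dots,a_{p+1})=a_1\phi(a_2,\dots)+\sum_{i=1}^p(-1)^i\phi(\dots,a_ia_{i+1},\dots)+(-1)^{p+1}\phi(\dots,a_p)a_{p+1},$$
$$(s_a\phi)(a_1,\dots,a_{p-1})=\sum_{i=0}^{p-1}(-1)^i\phi(a_1,\dots,a_i,a,a_{i+1},\dots,a_{p-1}).$$
Write $HH_c(P)$ for its $\mathbb Z/2$-graded cohomology. The cup product is
$$(\phi\cup\psi)(a_1,\dots,a_{p+q})=\phi(a_1,\dots,a_p)\,\psi(a_{p+1},\dots,a_{p+q}).$$

For a $B$-module $P$, let $Pg$ be the bimodule with $a\cdot x\cdot a'=a\,g(a')\,x$. Then $B\rtimes G=\bigoplus_g Bg$, and
$$\mathbf H=\bigoplus_{g\in G}\mathbf H_g,\qquad \mathbf H_g=HH_c(Bg),$$
is an algebra with a $G$-action. By [Sh, §2.2], there are isomorphisms
$$HH^*_c(B\rtimes G,W)\cong\mathbf H^G,\qquad HH_*^{BM}(B\rtimes G,W)\cong HH_*^{BM}(B,W;B\rtimes G)_G,$$
compatible with cup and cap products. Our task is therefore to compute $\mathbf H$.

For a smooth closed subvariety $X\subset Y$, let
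$$K(X)=H\big(\Lambda T_X,\ \iota_{d(W|_X)}\big).$$
This is a graded commutative algebra with degree zero part $\operatorname{Jac}(W|_X)$. The Hochschild–Kostant–Rosenberg (HKR) map
$$I(\alpha)(a_1,\dots,a_p)=\tfrac1{p!}\,\alpha(da_1\wedge\dots\wedge da_p)$$
is a chain map $\Lambda T_X\otimes P\to C_c(P)$, natural in the $\mathcal O(X)$-module $P$.

### 2.2. Connecting maps

Let $Z\subset X$ be smooth affine varieties, with $Z$ closed of codimension $r$. Let $F$ be an exact $\mathcal O(X)$-linear functor from $\mathcal O(X)$-modules to $\mathbb Z/2$-graded complexes of $\mathcal O(X)$-modules. By composing connecting homomorphisms, each class
$$\nu\in\operatorname{Ext}^r_X(\mathcal O_Z,\mathcal O_X)\cong\det N_{Z/X}$$
gives a map
$$\partial_\nu:HF(\mathcal O_Z)\to HF(\mathcal O_X).$$
It is linear in $\nu$ and natural in $F$.

The identification of Ext is the fundamental local isomorphism [Ha, III.7]. We normalize its sign, which depends only on $r$, as follows. Suppose $y_1,\dots,y_r$ cut out $Z$, with dual normal frame $v_1,\dots,v_r$. Then $\partial_{v_1\wedge\dots\wedge v_r}=\partial_1\circ\dots\circ\partial_r$, where $\partial_j[\phi]=[d\tilde\phi/y_j]$ is the connecting map of
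$$0\to\mathcal O_X/(y_1,\dots,y_{j-1})\xrightarrow{y_j}\mathcal O_X/(y_1,\dots,y_{j-1})\to\mathcal O_X/(y_1,\dots,y_j)\to0 .$$

Let $c_g$ be the codimension of $Y^g$, and let $L_g=\det N_{Y^g/Y}$, placed in parity $c_g$. Using $F(P)=C_c(Pg)$, define
$$\Phi_g:L_g\otimes_{\mathcal O(Y^g)}K(Y^g)\to\mathbf H_g,\qquad \nu\otimes\alpha\mapsto\partial_\nu I(\alpha).$$

### 2.3. The Pfaffian class

Fix $g,h\in G$. Put $\Gamma=\langle g,h\rangle$ and $Z=Y^\Gamma=Y^g\cap Y^h$. Write $T_Y|_Z=T_Z\oplus N$, where $N$ is the sum of the nontrivial isotypic components for $\Gamma$.

Being invariant, $dW$ vanishes on $N$. So $\operatorname{Jac}(W|_Z)=\operatorname{Jac}(W)\otimes_B\mathcal O(Z)$, and the Hessian gives a canonical $\Gamma$-invariant symmetric form
$$\langle\ ,\ \rangle:N\times N\to\operatorname{Jac}(W|_Z).$$

Let $M=N^{gh}$, the normal bundle of $Z$ in $Y^{gh}$. Let $\pi$ be the projection of $N$ onto $M$ along $N'=N(1-gh)$. It is self-adjoint, because it is the average over the powers of $gh$. Put
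$$\widetilde N=\{v\in N:\ v(1-h)\in N'\}.$$
This contains $N^g\oplus N^h$. Define the *obstruction bundle* $E=\widetilde N/(N^g\oplus N^h)$.

**Lemma 1.**

(a) The maps $\tau:m\mapsto m(1-h)\pi$ and $m\mapsto m(1-h^{-1})\pi$ are automorphisms of $M$. In particular $N=\widetilde N\oplus M$.

(b) The formula
$$\omega(v,v')=\langle v-w,\ v'(1-h)\rangle,\qquad\text{where }\ w(1-gh)=v(1-h),$$
defines an alternating form on $E$.

*Proof.* (a) This can be checked on fibres. Representations of $\Gamma$ are defined over $\overline{\mathbb Q}$, so we may work over $\mathbb C$ with an invariant positive Hermitian form $(\ ,\ )$. If $m(1-h^{\pm1})\pi=0$, then $(m,m)=(mh^{\pm1},m)$, which forces $mh=m$. Hence $m\in N^h\cap N^{gh}=0$.

(b) The vector $w$ is unique modulo $M$, and $M$ is orthogonal to $v'(1-h)\in N'$. So $\omega$ is well defined on $\widetilde N$. With $x=v(1-h)=w(1-gh)$, invariance gives $\langle v,x\rangle=\frac12\langle x,x\rangle=\langle w,x\rangle$. Thus $\omega(v,v)=0$. Finally, $\omega(v,\cdot)=0$ for $v\in N^g$ (take $w=v$) and for $v\in N^h$ (take $w=0$). ∎

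It follows that $\operatorname{rk}E=c_g+c_h+c_{gh}-2\operatorname{codim}Z$. For a generator $e=v_1\wedge\dots\wedge v_s$ of $\det E$, put $\operatorname{Pf}\omega(e)=\operatorname{Pf}(\omega(v_i,v_j))$. This is $1$ for $s=0$ and $0$ for odd $s$.

Choose local generators
$$\lambda\in\det N^g,\qquad e\in\det E,\qquad \mu\in\det M,\qquad \nu_g\in L_g|_Z=\det(N/N^g).$$
Define generators $\nu_h\in\det(N/N^h)$ and $\nu_{gh}\in\det(N/M)$ by
$$\nu_h=\lambda\wedge e\wedge\mu,\qquad \nu_{gh}\wedge\mu=\nu_g\wedge\lambda.\tag{1}$$
Set
$$\mathrm{pf}_{g,h}(\nu_g\otimes\nu_h)=\det\tau\cdot\operatorname{Pf}\omega(e)\cdot\nu_{gh}\otimes\mu\otimes\mu .\tag{2}$$
Rescaling any of the four choices rescales both sides equally. So (2) defines a canonical map
$$\mathrm{pf}_{g,h}:(L_g\otimes L_h)|_Z\to L_{gh}\otimes(\det M)^{\otimes2}\otimes\operatorname{Jac}(W|_Z).$$

### 2.4. The theorems

The projection $T_{Y^g}|_Z=T_Z\oplus N^g\to T_Z$ induces a ring map $i^*:K(Y^g)\to K(Z)$, and likewise for $h$. Applying §2.2 to $Z\subset Y^{gh}$ and $F(P)=\Lambda T_{Y^{gh}}\otimes P$ gives the *Gysin map*
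$$i_*:(\det M)^{\otimes2}\otimes K(Z)\to K(Y^{gh}),\qquad \mu\otimes\mu'\otimes\kappa\mapsto\partial_\mu(\mu'\wedge\kappa).$$
It is $\mathcal O(Y^{gh})$-linear, so it can be tensored with $L_{gh}$. An explicit formula for linear actions is given in §9.

**Theorem A.** *For every $(Y,W,G)$, the maps $\Phi_g$ form a $G$-equivariant isomorphism*
$$\bigoplus_{g\in G}L_g\otimes K(Y^g)\ \xrightarrow{\ \sim\ }\ \mathbf H,$$
*and*
$$\boxed{\ \Phi_g(\nu\otimes\alpha)\cup\Phi_h(\nu'\otimes\beta)=(-1)^{|\alpha|c_h}\,\Phi_{gh}\,i_*\Big(\mathrm{pf}_{g,h}(\nu\otimes\nu')\cdot i^*\alpha\wedge i^*\beta\Big).\ }$$

The essential new content is the product formula.

**Theorem B.** *There is a $G$-equivariant isomorphism of right $\mathbf H$-modules, of parity $n$,*
$$\Omega^n_B\otimes_B\mathbf H\cong HH^{BM}_*(B,W;B\rtimes G).$$

For $G=1$ and isolated critical points, these two theorems reduce to the Jacobian ring theorem of [CT].

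## 3. Reduction to coordinates

We use the following comparison principle. Consider complexes $(\bigoplus_{p\ge0}C^p,\delta+s)$, with $\delta$ of degree $1$ and $s$ of degree $-1$. *A degree-preserving chain map that is a quasi-isomorphism for $\delta$ is one for $\delta+s$.* Indeed, the top component of a cycle in the cone is $\delta$-closed, hence $\delta$-exact. Subtracting a boundary lowers the top degree, and we conclude by induction.

**Support.** Direct expansion gives $(\delta s_a+s_a\delta)\phi=a\phi-\phi a$ and $s_as_W+s_Ws_a=0$. Hence
$$a-g(a)\ \text{ acts by zero on }HH_c(Pg)\quad\text{for all }a\in B.\tag{3}$$
So the cup product on $\mathbf H$ is $B$-bilinear, and $\mathbf H_g$ is supported on $Y^g$. Both sides of the product formula are therefore supported on $Z$.

**Localization.** Let $\Gamma\subset G$ be a subgroup, $\gamma\in\Gamma$ and $f\in B^\Gamma$. The natural maps give
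$$HH_c(B,W;P\gamma)_f\cong HH_c(B,W;P_f\gamma)\cong HH_c(B_f,W;P_f\gamma).$$
For $\delta$ alone, this is localization of Ext over the Noetherian ring $B\otimes B$. The comparison principle gives the general case. These isomorphisms respect $\cup$, $I$ and $\partial_\nu$.

We may therefore work near a closed point $o\in Z=Y^\Gamma$. We take $\Gamma=\langle g\rangle$ to prove that $\Phi_g$ is bijective, and $\Gamma=\langle g,h\rangle$ to prove the product formula. Equivariance of $\bigoplus\Phi_g$ is automatic, since its definition involves no choices.

**Coordinates.** An equivariant splitting of $\mathfrak m_o\to\mathfrak m_o/\mathfrak m_o^2$ gives a $\Gamma$-equivariant map $t:Y\to V=T_oY$ that is étale at $o$. For each subgroup $\Gamma'\subset\Gamma$, the subschemes $Y^{\Gamma'}\subset t^{-1}(V^{\Gamma'})$ are smooth at $o$ with the same tangent space. After inverting an invariant function, we may assume that $t$ is étale and that $Y^{\Gamma'}=t^{-1}(V^{\Gamma'})$ for all $\Gamma'$. **We assume this in §§4–7.**

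Vectors in $V$ now act as commuting derivations of $B$. Write $V=V^\Gamma\oplus N$ and $A=\mathcal O(Z)$. The Hessian lifts to the invariant form
$$\langle v,w\rangle=v(w(W))|_Z\in A,\qquad v,w\in V.$$
On $A\otimes\Lambda V$, let $\varepsilon_v$ be left exterior multiplication by $v$, and let $\iota_v$ be contraction with $\langle v,\cdot\rangle$. Then $\iota_v\varepsilon_w+\varepsilon_w\iota_v=\langle v,w\rangle$. Put
$$\mathcal A=H(A\otimes\Lambda V,\iota_{dW})=\Lambda N\otimes_k K(Z).$$
Since $N\perp V^\Gamma$, the operators $\varepsilon_v,\iota_v$ with $v\in N$ act on $\mathcal A$ through the exterior algebra on $N$.

## 4. The cup product with coefficients in $A$

Let $u_j$ be a basis of $V$, with dual coordinates $t_j\in B$. Define
$$\Theta(\alpha\otimes\beta)=\tfrac12(-1)^{|\alpha|-1}\sum_j\iota_{u_j}\alpha\otimes\iota_{dt_j}\beta,\qquad \alpha*\beta=\wedge\big(e^{\Theta}(\alpha\otimes\beta)\big).$$

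**Proposition 2.** *The map $I:\mathcal A\to HH_c(A)$ is an isomorphism. For cycles $\alpha,\beta$ we have $I(\alpha)\cup I(\beta)=I(\alpha*\beta)$ in cohomology.*

*Proof.* Let $C=\bigoplus_pA\otimes B^{\otimes p}$, with Hochschild boundary $b$. We use the following standard facts [Lo, §§1.3, 3.4, 4.2].

* Under the shuffle product, $C$ is a commutative dg $A$-algebra.
* Deconcatenation $\Delta:C\to C\otimes_AC$ is a map of graded algebras.
* The map $\chi:C\to A\otimes\Lambda V^*$, $[a_1|\dots|a_p]\mapsto\frac1{p!}da_1\wedge\dots\wedge da_p$, is a map of dg algebras and an $A$-linear homotopy equivalence. This is the HKR theorem for $B$, base changed to $A$; over $B$ both complexes consist of projective modules.

Cochains are $A$-linear functionals on $C$ vanishing in large degrees. The operators $\delta$, $s_W$, $\cup$ and $I$ are the transposes of $b$, left multiplication by $[W]$, $\Delta$ and $\chi$. So $I$ is a quasi-isomorphism by the comparison principle.

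Let $j:A\otimes\Lambda V^*\to C$ be the algebra map with $j(dt_i)=[t_i]$. It takes values in cycles, and $\chi j=\mathrm{id}$. The cycle $[W]-j(dW)$ is killed by $\chi$, so
$$[W]-j(dW)=b\eta\qquad\text{for some }\ \eta=\sum f\,[a|a'].\tag{4}$$
Replacing $\eta$ by $\eta-j\chi\eta$, we may assume $\chi\eta=0$. This says that $\bar\eta=\sum f\,da\otimes da'$ is symmetric.

Apply the functional $[a]\mapsto u_i(u_l(a))|_Z$ to (4), using $b[a|a']=a[a']-[aa']+a'[a]$. We obtain
$$\bar\eta=-\tfrac12\sum_{i,l}\langle u_i,u_l\rangle\,dt_i\otimes dt_l .$$

Define $J(\theta)=e^{-\eta}j(\theta)\in\prod_pC_p$. By (4),
$$(b+[W])J(\theta)=J(dW\wedge\theta).$$
Also $\chi J=\mathrm{id}$. So the transpose $J^*:C_c(A)\to A\otimes\Lambda V$ is a chain map, and it is inverse to $I$ on cohomology.

The algebra map $(\chi\otimes\chi)\Delta$ sends $[t_i]$ to $dt_i\otimes1+1\otimes dt_i$, and $\eta$ to $\bar\eta$. Therefore
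$$(\chi\otimes\chi)\Delta J(\theta)=e^{-\bar\eta}\,\Delta_\Lambda(\theta),$$
where $\Delta_\Lambda$ is the coproduct of the exterior algebra. The transpose of $\Delta_\Lambda$ is $\wedge$, and the transpose of multiplication by $-\bar\eta$ is $\Theta$. Hence $J^*(I\alpha\cup I\beta)=\alpha*\beta$. ∎

From now on we identify $HH_c(A)$ with $\mathcal A$. For $v\in N$ and $\xi\in\mathcal A$, the proposition gives
$$v\cup\xi=(\varepsilon_v+\tfrac12\iota_v)\xi,\qquad(-1)^{|\xi|}\,\xi\cup v=(\varepsilon_v-\tfrac12\iota_v)\xi .\tag{5}$$

**Lemma 3.** *Let $\gamma\in\Gamma$ and $\alpha\in K(Y^\gamma)$. Let $\alpha|_Z\in\mathcal A$ be obtained by restricting coefficients. Then $\iota_v(\alpha|_Z)=0$ for all $v\in V$, and $\alpha|_Z\cup\xi=\alpha|_Z\wedge\xi$ for all $\xi\in\mathcal A$.*

*Proof.* Represent $\alpha$ by a cycle in $\mathcal O(Y^\gamma)\otimes\Lambda V^\gamma$. If $v\in V(1-\gamma)$, then $v\perp V^\gamma$ and the contraction is zero. If $v\in V^\gamma$, differentiate $\iota_{dW}\alpha=0$ along $v$ and restrict to $Z$. This gives $\iota_v(\alpha|_Z)=-\iota_{dW}\big(v(\alpha)|_Z\big)$, which is a boundary.

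All contractions anticommute with $\iota_{dW}$. So for $l\ge1$, each term of $\Theta^l(\alpha|_Z\otimes\xi)$ is a boundary tensored with a cycle. Its wedge product is a boundary. ∎

## 5. Calculus of connecting maps

For a subspace $S\subset N$ and $\gamma\in\Gamma$, put
$$B_S=\mathcal O\big(t^{-1}(V^\Gamma\oplus S)\big),\qquad H_\gamma(S)=HH_c(B_S\gamma).$$
Thus $H_\gamma(N)=\mathbf H_\gamma$ and $H_\gamma(0)=\mathcal A$. For $S'\subset S$ we have a restriction map $\xi\mapsto\xi|_{S'}$. For $\nu\in\det(S/S')$ we have $\partial_\nu:H_\gamma(S')\to H_\gamma(S)$. The normalization in §2.2 gives $\partial_\nu\partial_{\nu'}=\partial_{\nu\wedge\nu'}$.

For $v\in N$, define an operator on $\mathcal A$ by
$$D^\gamma_v=\varepsilon_{v(1-\gamma)}+\tfrac12\iota_{v(1+\gamma)} .$$

**Lemma 4.** *Let $S=S'\oplus U$, let $\nu=v_1\wedge\dots\wedge v_l$ generate $\det U$, and let $\xi\in H_\gamma(S')$.*

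(a) $(\partial_\nu\xi)|_U=\partial_\nu(\xi|_0)$.

(b) $(\partial_\nu\xi)|_0=D^\gamma_{v_1}\cdots D^\gamma_{v_l}(\xi|_0)$.

(c) *If $U=N$, then $\partial_\nu:\mathcal A\to\mathbf H_\gamma$ kills the image of every $D_v^\gamma$.*

*Proof.* (a) The exact sequences defining $\partial_\nu$ for $S'\subset S$ restrict to those for $0\subset U$. Apply naturality of connecting homomorphisms.

(b) By induction we may assume $U=kv$. Let $y$ be the linear function with $y(v)=1$ that vanishes on $V^\Gamma\oplus S'$. Lift a cocycle representing $\xi$ to a cochain $\phi$ with values in $B_S\gamma$. Then $d\phi=y\psi$, where $\psi$ represents $\partial_v\xi$.

Apply the derivation $v$ to the values of both sides and restrict to $Z$. We have $v(\gamma a)|_Z=(v\gamma)(a)|_Z$. The Leibniz rule in the two outer terms of $\delta$ gives
$$\psi|_Z=d\big((v\circ\phi)|_Z\big)+I(v)\cup\phi|_Z-(-1)^{|\phi|}\,\phi|_Z\cup I(v\gamma).$$
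Now use (5).

(c) Let $v\neq0$. By (b), $D_v^\gamma\xi$ is the restriction of a class in $H_\gamma(kv)$. Exactness gives $\partial_vD_v^\gamma\xi=0$. Finally, $\partial_\nu$ factors as $\partial_{\nu'}\partial_v$. ∎

**Proof that $\Phi_g$ is bijective.** Take $\Gamma=\langle g\rangle$. Then $Z=Y^g$, and $1-g$ is invertible on $N$. Let $\nu$ generate $\det N$. We must show that $\partial_\nu$ maps $K(Z)\subset\mathcal A$ isomorphically onto $\mathbf H_g$.

Let $\kappa\in K(Z)$. By Lemma 4(b), the component of $(\partial_\nu\kappa)|_0$ in $\det N\otimes K(Z)$ is $\det(1-g|_N)\,\nu\otimes\kappa$. This proves injectivity.

Every linear function on $V$ vanishing on $V^g$ has the form $a-g(a)$. By (3), it acts by zero on each $H_g(S)$. The long exact sequences then show that each one-step connecting map is surjective. So $\partial_\nu:\mathcal A\to\mathbf H_g$ is surjective.

The operator $D^g_v$ is $\varepsilon_{v(1-g)}$ plus an operator that lowers the degree in $\Lambda N$. Induction on that degree gives $\mathcal A=K(Z)+\sum_vD^g_v\mathcal A$. Surjectivity on $K(Z)$ follows from Lemma 4(c). ∎

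## 6. The Pfaffian identity

Now take $\Gamma=\langle g,h\rangle$, with the notation of §2.3. Write
$$X_v=D^h_v,\qquad D_w=D^{gh}_w,\qquad \mathcal J=\sum_{w\in N}D_w\mathcal A .$$

**Proposition 5.** *Suppose $z\in\mathcal A=\Lambda N\otimes K(Z)$ is killed by $\iota_v$ for all $v\in N$. Let $z_0\in K(Z)$ be its component of degree zero in $\Lambda N$. Let $v_1,\dots,v_s\in\widetilde N$, and let $\mu=m_1\wedge\dots\wedge m_r$ generate $\det M$. Then*
$$X_{v_1}\cdots X_{v_s}X_{m_1}\cdots X_{m_r}z\equiv\det\tau\cdot\operatorname{Pf}(\omega(v_i,v_j))\cdot\mu\wedge z_0\pmod{\mathcal J}.$$

*Proof.* We repeatedly use
$$\iota_xX_v+X_v\iota_x=\langle x,v(1-h)\rangle,\tag{6}$$
and, for $m\in M$,
$$\langle x,m(1-h)\rangle=\langle x(1-h^{-1})\pi,\ m\rangle.\tag{7}$$

*Step 1: the factors $X_{v_i}$ produce the Pfaffian.* Choose $w$ with $w(1-gh)=v_1(1-h)$. By Lemma 1(a), we can change $w$ by an element of $M$ so that $(v_1-w)(1-h^{-1})\pi=0$. The definitions give
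$$X_{v_1}=D_w+\iota_{v_1-w}.$$
By (6) and (7), $\iota_{v_1-w}$ anticommutes with $X_m$ for all $m\in M$. So it kills $z'=X_{m_1}\cdots X_{m_r}z$. Its anticommutator with $X_{v_j}$ is $\omega(v_1,v_j)$. Hence
$$X_{v_1}\cdots X_{v_s}z'\equiv\sum_{j\ge2}(-1)^j\omega(v_1,v_j)\,X_{v_2}\cdots\widehat{X_{v_j}}\cdots X_{v_s}z'\pmod{\mathcal J}.$$
This is the row expansion of the Pfaffian. By induction, the left side is congruent to $\operatorname{Pf}(\omega(v_i,v_j))\,z'$.

*Step 2: $z'\equiv\det\tau\cdot\mu\wedge z$.* For $m\in M$ write $\bar m=m(1-h)\pi$. Let $w(m)\in N'$ be the unique solution of $w(1-gh)=m(1-h)-\bar m$. Then
$$X_m=\varepsilon_{\bar m}+D_{w(m)}+\iota_{x(m)},\qquad x(m)=\tfrac12\big(m(1+h)-w(m)(1+gh)\big).$$
By Lemma 1(a) and (7), there is a linear map $p:M\to M$ such that
$$Q(m,m'):=\langle x(m),m'(1-h)\rangle=\langle p(m),\bar m'\rangle\qquad(m,m'\in M).$$
The form $Q$ is alternating. Indeed, with $w=w(m)$,
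$$2Q(m,m)=\langle m(1+h),m(1-h)\rangle-\langle w(1+gh),\ \bar m+w(1-gh)\rangle,$$
and this vanishes by invariance and because $N'\perp M$.

Put $X'_m=\varepsilon_{\bar m}+\iota_{p(m)}$ and $\mathcal J'=\sum_{w\in N'}D_w\mathcal A$. For $w\in N'$, the operator $D_w$ anticommutes with $\varepsilon_{\bar m}$. So $\mathcal J'$ is stable under every $\varepsilon_{\bar m}$. For any sequence $n_1,\dots,n_l\in M$, both $X_{n_1}\cdots X_{n_l}z$ and $X'_{n_1}\cdots X'_{n_l}z$ satisfy the recursion
$$R(n_1,\dots,n_l)\equiv\varepsilon_{\bar n_1}R(n_2,\dots,n_l)+\sum_{j\ge2}(-1)^jQ(n_1,n_j)\,R(n_2,\dots,\widehat{n_j},\dots,n_l)\pmod{\mathcal J'},$$
with $R(\varnothing)=z$. Hence
$$z'\equiv X'_{m_1}\cdots X'_{m_r}z=(X'_{m_1}\cdots X'_{m_r}1)\wedge z .$$

Let $\theta_j\in M^*$ be the basis dual to $\bar m_j$. On $A\otimes\Lambda M$ consider the nilpotent operator $q=\frac12\sum_j\iota_{p(m_j)}\iota_{\theta_j}$. Since $Q$ is alternating,
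$$[q,\varepsilon_{\bar m_l}]=\tfrac12\Big(\iota_{p(m_l)}-\sum_jQ(m_j,m_l)\,\iota_{\theta_j}\Big)=\iota_{p(m_l)} .$$
Also $q$ commutes with contractions and kills $1$. Thus $X'_{m_l}=e^q\varepsilon_{\bar m_l}e^{-q}$, and
$$X'_{m_1}\cdots X'_{m_r}1=e^q(\bar m_1\wedge\dots\wedge\bar m_r)=\det\tau\cdot e^q\mu .$$
Now $e^q\mu-\mu$ is a sum of terms $\iota_m\xi$ with $m\in M$. For such $m$ we have $D_m=\iota_m$, so $(\iota_m\xi)\wedge z=D_m(\xi\wedge z)\in\mathcal J$. This proves Step 2.

*Step 3: $\mu\wedge z\equiv\mu\wedge z_0$.* Write $\mu\wedge z=\sum_l\zeta_l$ with $\zeta_l\in\det M\otimes\Lambda^lN'\otimes K(Z)$. Then $\zeta_0=\mu\wedge z_0$. For $w\in N'$, the operator $\iota_w$ kills $\mu\wedge z$ and lowers $l$ by one. So it kills each $\zeta_l$.

Choose $w_i\in N'$ such that the vectors $w_i(1-gh)$ form a basis of $N'$. Let $\theta'_i$ be the dual basis, extended by zero on $M$. Euler's identity gives
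$$l\,\zeta_l=\sum_i\varepsilon_{w_i(1-gh)}\,\iota_{\theta'_i}\zeta_l=\sum_iD_{w_i}\,\iota_{\theta'_i}\zeta_l\in\mathcal J .$$
So $\zeta_l\in\mathcal J$ for $l>0$. ∎

## 7. Proof of the product formula

Choose lifts $v_1,\dots,v_s\in\widetilde N$ of a basis of $E$, and a basis $m_1,\dots,m_r$ of $M$. Let $e$ and $\mu$ be their exterior products. By Lemma 1,
$$N=N^g\oplus\operatorname{span}(v_1,\dots,v_s)\oplus M\oplus N^h .$$
Choose constant generators $\lambda,\nu_g,\nu_h,\nu_{gh}$ satisfying (1). By bilinearity it suffices to compute
$$\Pi=\partial_{\nu_g}I(\alpha)\cup\partial_{\nu_h}I(\beta).$$

Right cup product with a cocycle in $C_c(Bh)$ is a chain map $C_c(Pg)\to C_c(Pgh)$, natural in $P$. It therefore commutes with connecting maps. Since $g$ acts trivially on $\mathcal O(Y^g)=B_{N^g}$, we get
$$\Pi=\partial_{\nu_g}\Big(I(\alpha)\cup\big(\partial_{\nu_h}I(\beta)\big)\big|_{N^g}\Big).$$
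Here we use that $Pgh=Ph$ for $\mathcal O(Y^g)$-modules $P$.

Next, $\partial_{\nu_h}=\partial_\lambda\partial_{e\wedge\mu}$. Lemma 4(a), followed by Lemma 4(b), gives
$$\big(\partial_{\nu_h}I(\beta)\big)\big|_{N^g}=\partial_\lambda\big(\mathbb X(\beta|_Z)\big),\qquad\mathbb X=X_{v_1}\cdots X_{v_s}X_{m_1}\cdots X_{m_r}.$$

Left cup product with $I(\alpha)$ is natural in $\mathcal O(Y^g)$-modules, and it commutes with $d$ up to the sign $(-1)^{|\alpha|}$. Hence
$$\Pi=(-1)^{|\alpha|\dim N^g}\,\partial_{\nu_g\wedge\lambda}\big(\alpha|_Z\cup\mathbb X(\beta|_Z)\big).$$

By Lemma 3, the remaining cup product is a wedge product, and $\alpha|_Z\wedge(\cdot)$ supercommutes with each $X_v$. Since $\dim N^g+s+r=c_h$, we obtain
$$\Pi=(-1)^{|\alpha|c_h}\,\partial_{\nu_g\wedge\lambda}(\mathbb Xz),\qquad z=\alpha|_Z\wedge\beta|_Z .$$

Again by Lemma 3, $z$ is killed by every $\iota_v$. Its component $z_0$ is $i^*\alpha\wedge i^*\beta$. By Lemma 4(c), the map $\partial_{\nu_g\wedge\lambda}:\mathcal A\to\mathbf H_{gh}$ kills $\mathcal J$. By (1), it equals $\partial_{\nu_{gh}}\partial_\mu$. Proposition 5 now gives
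$$\Pi=(-1)^{|\alpha|c_h}\,\partial_{\nu_{gh}}\partial_\mu I\big(\det\tau\cdot\operatorname{Pf}\omega(e)\cdot\mu\wedge i^*\alpha\wedge i^*\beta\big).$$

The argument of $I$ is represented by a cycle in $\Lambda T_{Y^{gh}}\otimes A$. Since $I:\Lambda T_{Y^{gh}}\otimes P\to C_c(Pgh)$ is natural in the $\mathcal O(Y^{gh})$-module $P$, we have $\partial_\mu I=I\partial_\mu$. By the definitions of $\Phi_{gh}$, $i_*$ and $\mathrm{pf}_{g,h}$, this is the asserted formula. Theorem A is proved. ∎

## 8. Proof of Theorem B

We return to the global setting. The Borel–Moore complex is $C^{BM}(P)=\prod_pP\otimes B^{\otimes p}$. Its differential is $d=b+s$, where $s$ inserts $W$ after the $i$-th entry with sign $(-1)^i$, for $0\le i\le p$. The cap product
$$x[a_1|\dots|a_p]\cap\phi=x\,\phi(a_1,\dots,a_q)\,[a_{q+1}|\dots|a_p]$$
satisfies
$$(c\cap\phi)\cap\psi=c\cap(\phi\cup\psi),\qquad dc\cap\phi=c\cap d\phi+(-1)^{q}\,d(c\cap\phi).$$

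By HKR, $HH_n(B)=\Omega^n_B$ is projective and $HH_p(B)=0$ for $p>n$. So we can successively choose $B$-linear maps $c_{n+2i}:\Omega^n_B\to B\otimes B^{\otimes(n+2i)}$ such that $c_n(\theta)$ represents $\theta$ and $bc_{n+2i+2}=-sc_{n+2i}$. Their sum $c$ takes values in cycles of $C^{BM}(B)$.

The same vanishing shows that any cycle concentrated in degrees greater than $n$ is a boundary. So the class of $c(\theta)$ is independent of the choices, and hence depends $G$-equivariantly on $\theta$.

Consider the map
$$\Omega^n_B\otimes_BC_c(B\rtimes G)\to C^{BM}(B\rtimes G),\qquad\theta\otimes\phi\mapsto c(\theta)\cap\phi .$$
It is a map of right modules, and a chain map up to the sign above. Place $q$-cochains in homological degree $n-q$. The degree-preserving part of this map is then cap product with $c_n$. That part is a quasi-isomorphism for the Hochschild differentials, by Van den Bergh duality in its cap product form [VdB, Kr]:
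$$\cap:\ HH_n(B)\otimes_BHH^q(B,P)\xrightarrow{\ \sim\ }HH_{n-q}(B,P)\quad\text{for every bimodule }P.$$

The mapping cone is a product of graded pieces, bounded below. Its differential is an acyclic differential of degree $-1$ plus terms of higher degree. Successively removing the lowest component of a cycle shows that the cone is acyclic. The process converges because the cone is a product. ∎

## 9. Linear actions and examples

Suppose $Y=V$ is a linear representation of $G$. Use coordinates $(z,y_1,\dots,y_r)$ on $V^{gh}=V^\Gamma\oplus M$, and let $\mu=\partial/\partial y_1\wedge\dots\wedge\partial/\partial y_r$. Since $\partial W/\partial y_i$ vanishes at $y=0$, we can write
$$d(W|_{V^{gh}})=d\big(W(z,0)\big)+\sum_jy_j\eta_j$$
for some one-forms $\eta_j$. For any $W$ and any $\kappa\in K(Z)$, we then have
$$i_*(\mu\otimes\mu\otimes\kappa)=\iota_{\eta_1}\cdots\iota_{\eta_r}(\mu\wedge\kappa).\tag{8}$$
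To see this, put $\zeta_j=\iota_{\eta_{j+1}}\cdots\iota_{\eta_r}(\mu\wedge\kappa)$. Then $\iota_{dW}\zeta_j=\sum_{i\le j}y_i\,\iota_{\eta_i}\zeta_j$, so $\partial_j\zeta_j=\zeta_{j-1}$.

Now fix arbitrary generators $\nu_g\in\det(V/V^g)$, and put $\xi_g=\Phi_g(\nu_g\otimes1)$. Given $g,h$, choose $\lambda$ and $e$ as in §2.3. Define $\rho,\rho'\in k^\times$ by
$$\nu_g\wedge\lambda=\rho\,\nu_{gh}\wedge\mu,\qquad\nu_h=\rho'\,\lambda\wedge e\wedge\mu .$$
On $V^{gh}$, write $\partial W/\partial y_i=\sum_ja_{ij}y_j$.

**Corollary C.** *Let $G$ be any finite group acting linearly on $V$, and let $W$ have isolated critical points. Then $\mathbf H=\bigoplus_g\operatorname{Jac}(W|_{V^g})\,\xi_g$ and $\xi_g\cup\xi_h=\sigma_{g,h}\,\xi_{gh}$, where*
$$\sigma_{g,h}=(-1)^{r(r-1)/2}\,\rho\rho'\,\det\tau\cdot\operatorname{Pf}\omega(e)\cdot\det(a_{ij}).$$
*Moreover:*

(a) *$\sigma_{g,h}=0$ if and only if $\operatorname{Pf}\omega=0$ in $\operatorname{Jac}(W|_{V^g\cap V^h})$.*

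(b) *Suppose the origin is the only critical point, and take $\nu_1=1$ and $\nu_{g^{-1}}=\nu_g$. Then, in $\operatorname{Jac}(W)$,*
$$\sigma_{g,g^{-1}}\cdot\frac{\operatorname{hess}(W|_{V^g})}{\dim\operatorname{Jac}(W|_{V^g})}=(-1)^{c_g(c_g-1)/2}\,\det\big(1-g^{-1}\,|\,V/V^g\big)\,\frac{\operatorname{hess}W}{\dim\operatorname{Jac}(W)},$$
*where $\operatorname{hess}$ is the Hessian determinant in the coordinates $z$ and $(z,y)$ respectively.*

*Proof.* A critical point of $W$ on a fixed locus is a critical point of $W$. So these are isolated, and each $K$ equals the corresponding Jacobian ring. The formula for $\sigma_{g,h}$ follows from Theorem A and (8).

For the rest we use three standard facts about Grothendieck residues [Ha, III.9; GH, Ch. 5]: the transformation law, nondegeneracy of the residue pairing, and the fact that the Hessian determinant spans the socle of a local Jacobian ring and has residue equal to its dimension.

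At each critical point in $Z$, the transformation law gives
$$\operatorname{Res}_{W|_{V^{gh}}}\big(f\det(a_{ij})\big)=\operatorname{Res}_{W|_Z}(f|_Z).$$
By nondegeneracy, $i_*$ is injective. This proves (a).

In (b) we have $M=N$, $E=0$ and $\tau=1-g^{-1}$. Choose the coordinates $y$ so that $\mu=\nu_g$; then $\rho=\rho'=1$. Since $i_*$ is $B$-linear, $\operatorname{hess}(W|_{V^g})\det(a_{ij})$ lies in the socle of $\operatorname{Jac}(W)$. Its residue is $\dim\operatorname{Jac}(W|_{V^g})$. Comparing with $\operatorname{hess}W$ proves (b). ∎

In part (b), the Hessian of $W$ is taken in coordinates normalized as in the proof, so that $\mu=\nu_g$. Hessian formulas of this kind underlie the results of [BTW, BT, HLL] on invertible polynomials. Here $W$ need not even be quasi-homogeneous.

**Example 1 (non-isolated critical locus).** Let $W=xyz$, $g=\operatorname{diag}(s,s^{-1},1)$ and $h=\operatorname{diag}(t,t^{-1},1)$, where $s,t\ne1$ are roots of unity. Use $\nu=\partial_x\wedge\partial_y$ in the twisted sectors.

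If $st\neq1$, then $M=0$ and $E=N$, and the Pfaffian gives
$$\xi_g\cup\xi_h=\frac{(1-s^{-1})(1-t^{-1})}{1-(st)^{-1}}\;z\,\xi_{gh}.$$
If $st=1$, then $E=0$ and $M=N$, and the Gysin map gives
$$\xi_g\cup\xi_h=(1-s)(1-s^{-1})\,z^2,\qquad \xi_g\cup\Phi_h(\nu\otimes\partial_z)=(1-s)(1-s^{-1})\,z\,(z\partial_z-y\partial_y).$$

**Example 2 (symmetric products).** Let $f$ be any polynomial on a vector space $U$. Let $S_l$ act on $U^l$, with $W=\sum_if(u_i)$. Suppose $\langle g,h\rangle$ is transitive. Then $Z$ is the diagonal, $E=E_0\otimes U$ and $\omega=\omega_0\otimes\operatorname{Hess}f$. Here $(E_0,\omega_0)$ is attached to the permutation representation with its standard form.

The form $\omega_0$ is nondegenerate. Indeed, if $\omega_0(v,\cdot)=0$, then $v-w$ is orthogonal to $N(1-h)\cap N(1-gh)$, so it lies in $N^h+N^{gh}$. After changing $v$ by an element of $N^h$ and $w$ by an element of $N^{gh}$, we get $v=w$. This forces $v\in N^g$.

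Let $\ell$ denote the number of cycles of a permutation. The rank formula gives
$$\dim E_0=l+2-\ell(g)-\ell(h)-\ell(gh)=2\mathsf g.$$
By Riemann–Hurwitz, $\mathsf g$ is the genus of the cover of $\mathbb P^1$ with monodromies $g,h,(gh)^{-1}$. So the Pfaffian is a nonzero constant times $(\operatorname{hess}f)^{\mathsf g}$. This is the factor in Vafa's formula for genus $\mathsf g$ Landau–Ginzburg correlators [Va].

## References

* [An] R. Anno, *Multiplicative structure on the Hochschild cohomology of crossed product algebras*, arXiv:math/0511396.
* [BFK] M. Ballard, D. Favero, L. Katzarkov, *A category of kernels for equivariant factorizations and its implications for Hodge theory*, Publ. Math. IHÉS 120 (2014).
* [BI] A. Basalaev, A. Ionov, *Hochschild cohomology of Fermat type polynomials with non-abelian symmetries*, arXiv:2011.05937.
* [BT] A. Basalaev, A. Takahashi, *Hochschild cohomology and orbifold Jacobian algebras associated to invertible polynomials*, arXiv:1802.03912.
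* [BTW] A. Basalaev, A. Takahashi, E. Werner, *Orbifold Jacobian algebras for invertible polynomials*, arXiv:1608.08962.
* [CH] A. Căldăraru, S. Huang, *The cup product in orbifold Hochschild cohomology*, arXiv:2101.06276.
* [CT] A. Căldăraru, J. Tu, *Curved $A_\infty$ algebras and Landau–Ginzburg models*, New York J. Math. 19 (2013).
* [Dy] T. Dyckerhoff, *Compact generators in categories of matrix factorizations*, Duke Math. J. 159 (2011).
* [FG] B. Fantechi, L. Göttsche, *Orbifold cohomology for global quotients*, Duke Math. J. 117 (2003).
* [GH] P. Griffiths, J. Harris, *Principles of Algebraic Geometry*, Wiley, 1978.
* [Ha] R. Hartshorne, *Residues and Duality*, Lecture Notes in Math. 20, Springer, 1966.
* [HJL] H. Hong, H. Jin, S. Lee, *Orbifold Kodaira–Spencer maps and closed-string mirror symmetry for punctured Riemann surfaces*, arXiv:2402.14360.
* [HLL] W. He, S. Li, Y. Li, *G-twisted braces and orbifold Landau–Ginzburg models*, arXiv:1801.04560.
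* [Kr] U. Krähmer, *Poincaré duality in Hochschild (co)homology*, in New Techniques in Hopf Algebras and Graded Ring Theory, 2007.
* [Le] S. Lee, *Twisted Jacobian algebras as endomorphism algebras of equivariant matrix factorizations*, arXiv:2111.06090.
* [Lo] J.-L. Loday, *Cyclic Homology*, Springer, 1992.
* [Me] W. Meyer, *Die Signatur von Flächenbündeln*, Math. Ann. 201 (1973).
* [PP] A. Polishchuk, L. Positselski, *Hochschild (co)homology of the second kind I*, Trans. Amer. Math. Soc. 364 (2012).
* [PV] A. Polishchuk, A. Vaintrob, *Chern characters and Hirzebruch–Riemann–Roch formula for matrix factorizations*, Duke Math. J. 161 (2012).
* [Se] E. Segal, *The closed state space of affine Landau–Ginzburg B-models*, J. Noncommut. Geom. 7 (2013).
* [Sh] D. Shklyarov, *On Hochschild invariants of Landau–Ginzburg orbifolds*, arXiv:1708.06030.
* [SW] A. Shepler, S. Witherspoon, *Finite groups acting linearly: Hochschild cohomology and the cup product*, arXiv:0911.0920.
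* [Va] C. Vafa, *Topological Landau–Ginzburg models*, Modern Phys. Lett. A 6 (1991).
* [VdB] M. Van den Bergh, *A relation between Hochschild homology and cohomology for Gorenstein rings*, Proc. Amer. Math. Soc. 126 (1998); erratum, 130 (2002).
* [Wa] C. T. C. Wall, *Non-additivity of the signature*, Invent. Math. 7 (1969).
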